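\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\AVC}{\mathrm{AVC}}
\newcommand{\lC}{\underline{C}}
\newcommand{\uC}{\bar{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A Short Proof of Equivalence for Networks with Adversarial State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kosut and Kliewer studied when a compound channel (CC) or an arbitrarily varying channel (AVC) inside a network can be exchanged for a noiseless bit-pipe with no effect on the capacity region. We give a short proof of their equivalence theorems that relies on no earlier equivalence or channel simulation result. Many copies of a network code are run in parallel, and each copy receives its own random state. By the minimax theorem, each of the three equivalent rates is then the capacity of an ordinary memoryless channel, and one rejection sampling argument yields all three converses. The AVC theorem is obtained exactly as stated. The CC theorem needs a correction when feedback is available in some network states but not in others. We give a two-node counterexample for that case, and prove an exact equivalence that holds for every network.
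\end{abstract}

\section{Introduction}

A basic question about a noisy network is whether each link can be summarized by a single rate. For an independent discrete memoryless channel (DMC), Koetter, Effros, and M\'edard \cite{KEM} showed that it can: the link is interchangeable with a bit-pipe of the same capacity. Kosut and Kliewer \cite{KK} treated links whose state is chosen by an adversary, either once per block (a CC) or separately for each symbol (an AVC). Their CC theorem \cite[Thm.~12]{KK} gives the equivalent rate as the compound capacity $\lC$ when there is no feedback path, and as the least single-state capacity $\uC$ when there is one.\footnote{Statement numbers refer to the arXiv version of \cite{KK}.} Their AVC theorems \cite[Thms.~17 and~19]{KK} show that a bit-pipe at the random coding capacity $C_r$ always gives an outer bound, and that this bound is tight if some node can reach both ends of the link.

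The converses in \cite{KK} follow three different routes. For $\uC$, the theorem of \cite{KEM} is invoked. For $\lC$, a worst state is fitted to the input distribution of the code, a typicality-based emulator with its own rate is built for each time step, and the error analysis is referred back to \cite{KEM}. For $C_r$, a universal channel simulation lemma is proved by the method of types, following the approach of Xiang and Kim \cite{XK} to networks without state. That lemma does not directly give $\lC$, since every single state may have capacity above $\lC$.

Our main observation is that parallel copies of a CC code need not be given the same state. The code works in every state, so the simulator may draw one independently for each copy. For a suitable distribution of this state $S$, the DMC $X\to(S,Y)$ has capacity exactly $\lC$. Without feedback, the link inputs remain independent of the drawn states, so at each time step the copies together see this DMC. The input distribution of the code no longer matters, and the three converses become a single lemma. We also replace the positive rate construction of \cite{KK} by a test that uses only the law of large numbers. No typical sets, types, error exponents, or continuity lemma are needed.

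The individual tools are known. Stacking, with an outer code across the layers, comes from \cite{KEM}. Winter \cite{Winter} earlier combined parallel copies of a feedback code with the channel simulation of \cite{BSST}. Simulation by rejection sampling appears in \cite{HJMR} and, in a fixed-length form close to ours, in \cite{CRBT}. The reduction of shared randomness is due to Ahlswede \cite{Ahl}, and the minimax form of $\lC$ is standard (see, e.g., \cite{DGA}). Our achievability schemes, which feed back a state estimate or distribute a short seed, follow \cite{KK}. What we believe to be new is the use of per-copy states in the converse, together with the correction described next.

In \cite{KK}, feedback counts as absent as soon as it fails in one network state. With this convention the CC theorem is false in general, because the adversary may have no reason to choose that state. We prove instead that the equivalent rate is $\uC$ in the states that permit feedback and $\lC$ in the others. This recovers the original statement whenever the availability of feedback does not depend on the state, and also for every network of independent point-to-point CCs.

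Sec.~\ref{sec:model} fixes the model. Secs.~\ref{sec:stack}--\ref{sec:sim} develop the lemmas common to both state models, and Sec.~\ref{sec:pos} deals with feedback. The CC and AVC theorems are proved in Secs.~\ref{sec:cc} and~\ref{sec:avc}. Sec.~\ref{sec:ex} gives the counterexample, and Sec.~\ref{sec:end} concludes.

\section{Model}\label{sec:model}

We use the model of \cite{KK}, in which all alphabets and state sets are finite. A memoryless network $\calN$ consists of a \emph{link} $W_s(y|x)$, $s\in\calS$, from node 1 to node 2, and an independent \emph{remainder} $p(\by|\bx,\sigma)$, $\sigma\in\Sigma$. The vectors $\bx$ and $\by$ have one entry per node, and the remainder is otherwise arbitrary. The adversary knows the code and fixes a sequence of states in $\Sigma\times\calS$ in advance. The \emph{admissible} sequences are the constant ones in the CC model, and all sequences in the AVC model.

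A rate vector $\calR$ assigns a rate $R^{(v\to U)}$ to each source $v$ and destination set $U$. In a blocklength-$n$ \emph{solution}, the messages are independent uniform strings of $\lfloor nR^{(v\to U)}\rfloor$ bits. Each node computes its inputs and its final estimates from its own messages, past outputs, and private randomness. An error occurs if any estimate is wrong. A rate vector is \emph{achievable} if the error probability, maximized over admissible sequences, can be made to vanish as $n\to\infty$. The closure of the set of achievable vectors is denoted $\scR_{\CC}(\calN)$ or $\scR_{\AVC}(\calN)$.

Replacing the link by a bit-pipe of rate $R$ gives the network $\calN^R$. As in \cite{KK2}, the pipe delivers $\lfloor tR\rfloor-\lfloor(t-1)R\rfloor$ bits at time $t$, so any $L$ consecutive uses deliver between $LR-1$ and $LR+1$ bits. In the CC model we also allow the rate to be a function $\rho(\sigma)$. Node 1 then inputs $\lceil\max_\sigma\rho(\sigma)\rceil$ bits at each time, and node 2 receives the prefix whose length is given by the rate-$\rho(\sigma)$ schedule. We call this network $\calN^\rho$. For constant $\rho$ the pipe is an ordinary one.

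\emph{Notation}: Logarithms are binary, $h$ is the binary entropy function, and $I(p,W)$ is the mutual information across $W$ with input distribution $p$. For a distribution $\mu$ on $\calS$, let $W_\mu=\sum_s\mu(s)W_s$. The three capacities are
\begin{align}
\uC&=\min_s\max_p I(p,W_s),\label{eq:upper}\\
\lC&=\max_p\min_s I(p,W_s)=\min_\lambda\max_p\sum_s\lambda(s)I(p,W_s),\label{eq:lower}\\
C_r&=\max_p\min_\mu I(p,W_\mu)=\min_\mu\max_p I(p,W_\mu),\label{eq:random}
\end{align}
where $\lambda$ also ranges over distributions on $\calS$. The second forms follow from the minimax theorem, since the objectives are continuous, concave in $p$, and convex in $\lambda$ or $\mu$.

We quote two classical point-to-point facts.
\begin{enumerate}
\item[(F1)] At every rate below $\lC$ there are codes for the CC whose error probability vanishes with the blocklength, uniformly over messages and states \cite{BBT59}. A DMC is a special case. At every rate below $C_r$ the same holds for the AVC, uniformly over messages and state sequences, if the encoder and decoder share randomness \cite{BBT60}.
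\item[(F2)] If a DMC $V$ has capacity $c$ and capacity-achieving output distribution $q$, then $D(V(\cdot|x)\|q)\le c$ for every $x$ \cite[Thm.~4.5.1]{Gallager}.
\end{enumerate}

\emph{Useless links}: If $\lC=0$, then taking $p$ uniform shows that the output of some $W_s$ is independent of its input, so $\uC=0$ as well. If $C_r=0$, the same is true of some $W_\mu$. A solution must work when the adversary picks this channel, whose output node 2 can generate privately. Deleting the link therefore leaves the capacity region unchanged, which proves our theorems in these cases. In the remaining proofs we assume $\lC>0$ for the CC model and $C_r>0$ for the AVC model.

\section{Stacked Networks}\label{sec:stack}

Each inclusion below transfers an achievable vector $\calR$ from an \emph{original} network to a \emph{target} network with the same remainder. Fix $0<\delta<1/4$, a large $n$, and a blocklength-$n$ solution of rate $\calR$ on the original network with error probability at most $\delta^2$. The \emph{stack} consists of $N$ copies of this solution, called layers, with independent noise and private randomness, and with messages assigned as in the next lemma. Asymptotic notation refers to $N\to\infty$ with $\delta$ and $n$ fixed.

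\begin{lemma}\label{lem:stack}
For every $N$, the stack can carry messages at least $(1-h(2\delta))N$ times as long as the original ones, with error probability at most $\delta$ whenever each layer has an admissible state sequence. These sequences may differ between layers, even in the CC model.
\end{lemma}
\begin{IEEEproof}
We use the Gilbert--Varshamov argument. Let $\Gamma$ be a maximal binary linear code of length $N$ whose nonzero words have weight above $2\delta N$. By maximality, the balls of radius $2\delta N$ around its words cover $\{0,1\}^N$, so $\dim\Gamma\ge(1-h(2\delta))N$. Overwrite any identically zero coordinate with a copy of one that is not. Every coordinate of a uniform codeword is now a fair bit.

For each original $k$-bit message, the source encodes $k\dim\Gamma$ bits as $k$ codewords and gives their $\ell$th coordinates to layer $\ell$. Within any one layer the messages are independent and uniform, so that layer fails with probability at most $\delta^2$. By Markov's inequality, more than $\delta N$ layers fail with probability at most $\delta$. Otherwise every destination recovers its codewords by minimum distance decoding.
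\end{IEEEproof}

By averaging, the lemma also covers random admissible sequences chosen independently of the messages, noise, and private randomness.

We run the stack on the target network in \emph{rounds} of
\[
L=\lceil(1+\delta)N\rceil
\]
time steps, advancing each layer by one step per round. Layer $\ell$ uses the remainder at step $\ell$ of the round, and unused outputs of the remainder are discarded. Meanwhile, the $L$ uses of the target link must imitate the $N$ uses of the original link. Block coding is possible here, because node 1 knows all $N$ inputs when the round begins and node 2 needs no output until it ends.

We also allow a \emph{preamble} of $o(N)$ steps that delivers some values to nodes 1 and 2. Since the network is memoryless and the states are fixed in advance, we may analyze the rounds as if these values were correct and then add the probability that they are not.

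To place $\calR$ in the capacity region of the target, it suffices to deliver the messages of the stack with
\begin{equation}\label{eq:goal}
\text{blocklength}\le(1+\delta)^2nN+o(N),\qquad \text{error probability}\le4\delta,
\end{equation}
for every $\delta$, all large $n$, and then all large $N$. Indeed, a rate $R$ becomes at least
\[
\frac{1-h(2\delta)}{(1+\delta)^2}\cdot\frac{\lfloor nR\rfloor}{n}-o(1),
\]
and idle steps fill in the intermediate blocklengths. As $\delta$ is arbitrary, $\alpha\calR$ is achievable for every $0<\alpha<1$.

A bit-pipe of fractional rate has an uneven load over time. When the original link is a pipe, we smooth this load by \emph{staggering} the stack: layer $\ell$ starts $(\ell\bmod d)$ rounds late, where $d=\lfloor\delta n\rfloor$.

\begin{lemma}\label{lem:stagger}
If the original link is a bit-pipe of rate $R>0$, the staggered stack ends within $(1+\delta)n$ rounds. For $n$ and then $N$ large, the bits of each round fit in a length-$L$ code of rate $\frac{1+\delta/2}{1+\delta}R<R$.
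\end{lemma}
\begin{IEEEproof}
All delays are below $\delta n$. In each round, any $d$ consecutive layers are at $d$ consecutive times, so together they send at most $dR+1$ bits. The total is at most $\lceil N/d\rceil(dR+1)$, which is at most $(1+\delta/2)NR$ for $n$ and then $N$ large.
\end{IEEEproof}

\section{Shared Randomness Lemma}\label{sec:seed}

The following is Ahlswede's reduction \cite{Ahl}, applied to a whole solution.

\begin{lemma}\label{lem:seed}
Suppose that in a solution of blocklength $T=O(N)$, nodes 1 and 2 share an independent random variable $\omega$, and possibly also know a function of the state. Then $\omega$ can be replaced by a function of $O(\log N)$ shared uniform bits, increasing the worst-case error probability by at most $\delta$.
\end{lemma}
\begin{IEEEproof}
Draw $K$ independent copies of $\omega$. For a fixed state sequence, Hoeffding's inequality shows that the average of the $K$ conditional error probabilities exceeds its mean by more than $\delta$ with probability at most $e^{-2K\delta^2}$. Choose a power of two $K=O(N)$ with $|\Sigma\times\calS|^Te^{-2K\delta^2}<1$. Some list of $K$ values then works for all admissible sequences, and $\log K$ shared bits select an entry.
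\end{IEEEproof}

\section{Channel Simulation Lemma}\label{sec:sim}

All three converses rest on the next lemma. Let $(V_j)$ be finitely many DMCs on the alphabets of the link, let $\lambda$ be a distribution on their indices, and suppose that
\[
c:=\max_p\sum_j\lambda(j)I(p,V_j)>0.
\]
Draw $J_1,\ldots,J_N$ i.i.d.\ from $\lambda$. The \emph{reference stack} is the unstaggered stack in which the link of layer $\ell$ is $V_{J_\ell}$ at all $n$ times. Its nodes are not told $J^N$.

\begin{lemma}\label{lem:sim}
For all large $N$, nodes 1 and 2 can use shared randomness and a bit-pipe of rate $c$ to imitate the links of the reference stack, with the following guarantee. Consider any state sequence of the remainder under which, in the reference stack, the vector of link inputs in each round is independent of $J^N$. Then the imitation increases the error probability by at most $\delta$.
\end{lemma}

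The independence condition holds automatically when $\lambda$ is a point mass.

\begin{IEEEproof}
Discard indices with $\lambda(j)=0$. The DMC from $x$ to $(j,y)$ with law $\lambda(j)V_j(y|x)$ has capacity $c$. By (F2), there are distributions $q_j$ such that
\begin{equation}\label{eq:kkt}
\sum_j\lambda(j)D(V_j(\cdot|x)\|q_j)\le c\quad\text{for every }x.
\end{equation}

\emph{Coding:} The nodes draw $J^N$ once from their shared randomness. Let $\tau=(1+\delta/2)Nc$. In a round with link inputs $x^N$, put
\[
P=\prod_{\ell=1}^N V_{J_\ell}(\cdot|x_\ell),\qquad
Q=\prod_{\ell=1}^N q_{J_\ell},\qquad
G=\{z:P(z)\le2^\tau Q(z)\}.
\]
Both nodes know $Q$, and they draw $\lceil N2^\tau\rceil$ fresh shared independent samples from it. Node 1 rejects samples outside $G$, and independently accepts each sample $z\in G$ with probability $P(z)/(2^\tau Q(z))$. It sends the index of the first accepted sample, or the index 1 if there is none. Node 2 takes the indicated sample as its $N$ link outputs. For large $N$ the index has at most $\tau+\log N+2\le Lc-1$ bits, so it fits in the round.

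\emph{Probability of error analysis:} Let $\theta=P(G)$. Each sample is accepted with probability $2^{-\tau}\theta$, and an accepted sample has law $P(\cdot|G)$. Hence the total variation distance between $P$ and the law of the output is at most
\begin{equation}\label{eq:tv}
(1-\theta)+e^{-N\theta}\le2(1-\theta)+e^{-N},
\end{equation}
where the inequality follows from the convexity of $\theta\mapsto e^{-N\theta}$ on $[0,1]$.

Couple the imitation to the reference stack by giving them the same $J^N$, messages, and private randomness in each layer. As long as they agree, give them the same remainder outputs and couple their link outputs maximally. The probability that they first differ in round $t$ is at most the expectation of \eqref{eq:tv} in the reference stack, namely
\begin{equation}\label{eq:tail}
2\Pr\left(\sum_{\ell=1}^N\log\frac{V_{J_\ell}(Y_\ell|X_\ell)}{q_{J_\ell}(Y_\ell)}>(1+\delta/2)Nc\right)+e^{-N}.
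\end{equation}
Here $X^N,Y^N$ are the link symbols of the reference stack in round $t$.

Condition on $X^N$. By the independence assumption, the pairs $(J_\ell,Y_\ell)$ are then independent with laws $\lambda(j)V_j(y|X_\ell)$. So the summands in \eqref{eq:tail} are independent, and by \eqref{eq:kkt} they have mean at most $c$ and take values in a fixed finite set of reals. Chebyshev's inequality shows that \eqref{eq:tail} is $O(1/N)$, uniformly in the state sequence. The sum over the $n$ rounds is below $\delta$ for large $N$.
\end{IEEEproof}

\section{Positive Rate Conditions}\label{sec:pos}

This section concerns only the CC model. For each $\sigma$, build a set of nodes as follows. Begin with $\calA=\{1\}$. Add a node $u\notin\calA$ whenever two remainder inputs $\bx,\bx'$ that differ only at $u$ give different laws, in state $\sigma$, to the outputs $Y^{(\calA)}$ of the nodes in $\calA$. Let $\calA_\sigma$ be the final set, and define the set of \emph{feedback states}
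\[
\calF=\{\sigma\in\Sigma:2\in\calA_\sigma\}.
\]
This is the procedure of \cite[Sec.~VI]{KK} for destination node 1. Omitting the link does not affect whether node 2 is added, since only node 2 sees its output. Thus the condition written $(2,1)\in\calP_{\CC}$ in \cite{KK} is exactly $\calF=\Sigma$.

The first lemma is the observation behind \cite[Thm.~7]{KK}.

\begin{lemma}\label{lem:nofb}
If $\sigma\notin\calF$, then in any protocol the law of the inputs and outputs of node 1 depends neither on the behavior of the link nor on the actions of node 2.
\end{lemma}
\begin{IEEEproof}
Changing the inputs outside $\calA_\sigma$ one at a time shows that the law of $Y^{(\calA_\sigma)}$ depends only on the inputs inside $\calA_\sigma$. These inputs are computed from the messages, private randomness, and past outputs of $\calA_\sigma$. None of these is a link output, because $2\notin\calA_\sigma$. By induction on time, the law of the whole history of $\calA_\sigma$ is determined by $\sigma$ and by the encoders and message distributions of those nodes.
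\end{IEEEproof}

\begin{lemma}\label{lem:fb}
For every $k$ and $\epsilon>0$ there is a fixed-length protocol on the remainder with the following property. For every $\sigma$ and every $w\in\{0,1\}^k$ held by node 2, with probability at least $1-\epsilon$, node 1 outputs $w$ if $\sigma\in\calF$ and the symbol $\bot$ if $\sigma\notin\calF$.
\end{lemma}
\begin{IEEEproof}
By the law of large numbers, a distribution in a known finite family can be identified from independent samples with arbitrarily small error probability. We use this twice.

First fix $\sigma$. We claim that every $u\in\calA_\sigma$ can convey any fixed number of bits to node 1 with arbitrarily small maximal error probability. This is trivial for $u=1$. Suppose that it holds for all nodes in $\calA$, and that $u$ is added because $\bx,\bx'$ give laws of $Y^{(\calA)}$ at total variation distance $\Delta>0$. Transmit $\bx$ or $\bx'$ according to a bit $b$, which only $u$ needs to know. Then let the nodes of $\calA$ convey their outputs to node 1 in turn, with total error probability below $\Delta/2$. The law of what node 1 obtains depends on $b$, so repetition identifies $b$. This proves the claim.

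Now concatenate, over all $\sigma\in\calF$, these protocols for sending the same bit $b$ from node 2. Let $P_{\sigma,b}$ be the law of the outputs at node 1 in the combined protocol. Then $P_{\sigma,0}\ne P_{\sigma,1}$ for $\sigma\in\calF$, whereas $P_{\sigma,0}=P_{\sigma,1}$ for $\sigma\notin\calF$ by Lemma~\ref{lem:nofb}. Run the combined protocol on each of the bits $0,1,w_1,\ldots,w_k$, often enough for node 1 to identify all $k+2$ laws. If the first two laws coincide, node 1 outputs $\bot$. Otherwise it reads off $w$ by comparing the other laws with these two.
\end{IEEEproof}

\section{Compound Channel Equivalence}\label{sec:cc}

\begin{theorem}\label{thm:cc}
For every network, $\scR_{\CC}(\calN)=\scR_{\CC}(\calN^\rho)$, where
\[
\rho(\sigma)=\begin{cases}\uC&\text{if }\sigma\in\calF,\\ \lC&\text{if }\sigma\notin\calF.\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
\emph{Achievability}: Start from a solution on $\calN^\rho$. In the preamble, node 1 sends each input letter many times over the link, so that node 2 can identify the matrix $W_s$. By Lemma~\ref{lem:fb}, node 1 then obtains this matrix if $\sigma\in\calF$, and $\bot$ otherwise. It reports the outcome to node 2 with a compound channel code, which exists since $\lC>0$. A length independent of $N$ suffices for this preamble to fail with probability at most $\delta$.

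Both nodes now know $\rho(\sigma)$, and (F1) gives them codes at every rate below it. If $\sigma\in\calF$ they use codes for the DMC $W_s$, whose capacity is at least $\uC$. Otherwise they use compound codes. Run the staggered stack and send the bits of each round with such a code, as Lemma~\ref{lem:stagger} permits. The number of rounds does not grow with $N$, so for large $N$ all of them are decoded correctly except with probability $\delta$. With Lemma~\ref{lem:stack}, the total error probability is at most $3\delta$, and \eqref{eq:goal} holds.

\emph{Converse}: Start from a solution on $\calN$. Suppose for now that nodes 1 and 2 know whether $\sigma\in\calF$. They apply Lemma~\ref{lem:sim} to the channels $(W_s)$ in one of two ways.
\begin{itemize}
\item If $\sigma\in\calF$, then $\lambda$ is the point mass at a minimizer in \eqref{eq:upper}, and $c=\uC$.
\item If $\sigma\notin\calF$, then $\lambda$ is a minimizer in \eqref{eq:lower}, and $c=\lC$. By Lemma~\ref{lem:nofb}, the link inputs of the reference stack have the same law for every value of $J^N$. This is the required independence.
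\end{itemize}
In both cases $c=\rho(\sigma)$. Layer $\ell$ of the reference stack has the constant state $(\sigma,J_\ell)$, so Lemma~\ref{lem:stack} applies, and the imitation errs with probability at most $2\delta$.

Let $\omega$ comprise the shared randomness for both cases. Lemma~\ref{lem:seed} reduces it to $O(\log N)$ bits, and the error probability becomes at most $3\delta$. In the preamble, node 1 learns whether $\sigma\in\calF$ from Lemma~\ref{lem:fb}, except with probability $\delta$. It then sends the answer and $O(\log N)$ private random bits through the pipe. This gives \eqref{eq:goal}.
\end{IEEEproof}

\begin{corollary}\label{cor:cc}
If $(2,1)\in\calP_{\CC}$, then $\scR_{\CC}(\calN)=\scR_{\CC}(\calN^{\uC})$. If $(2,1)\notin\calP_{\CC}$, then $\scR_{\CC}(\calN)=\scR_{\CC}(\calN^{\lC})$ under either of the following conditions:
\begin{enumerate}
\item $\calF=\emptyset$, which is automatic if the remainder has no state;
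\item the remainder consists of independent point-to-point CCs whose states are chosen separately.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
If $\calF=\Sigma$ or $\calF=\emptyset$, then $\rho$ is constant and Theorem~\ref{thm:cc} applies directly. Under condition 2, a state $\sigma$ lies in $\calF$ exactly when some directed path from node 2 to node 1 has positive capacity on every channel in that state. Delete each channel of the remainder that has a state of zero capacity. By the argument for useless links in Sec.~\ref{sec:model}, this changes neither $\scR_{\CC}(\calN)$ nor $\scR_{\CC}(\calN^{\lC})$. Since $\calF\ne\Sigma$, no path from node 2 to node 1 survives, so the reduced network satisfies condition 1.
\end{IEEEproof}

\section{Arbitrarily Varying Channel Equivalence}\label{sec:avc}

The next statement combines Theorems~17 and~19 of \cite{KK}.

\begin{theorem}\label{thm:avc}
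For every network, $\scR_{\AVC}(\calN)\subseteq\scR_{\AVC}(\calN^{C_r})$. Equality holds if there are a node $u$ and vectors $\calR_1,\calR_2\in\scR_{\AVC}(\calN)$ with $R_1^{(u\to1)}>0$ and $R_2^{(u\to2)}>0$.
\end{theorem}
\begin{IEEEproof}
\emph{Converse}: Start from a solution on $\calN$. Apply Lemma~\ref{lem:sim} to the single channel $W_\mu$, where $\mu$ attains the outer minimum in \eqref{eq:random}, so that $c=C_r$. The reference stack is the stack whose link states are i.i.d.\ with law $\mu$ across layers and times. By Lemmas~\ref{lem:stack} and~\ref{lem:sim}, the imitation errs with probability at most $2\delta$ for every state sequence of the remainder. Lemma~\ref{lem:seed} adds $\delta$ and leaves $O(\log N)$ shared bits, which node 1 draws and sends through the pipe in the preamble. This gives \eqref{eq:goal}.

\emph{Achievability}: Start from a solution on $\calN^{C_r}$ and run the staggered stack. By Lemma~\ref{lem:stagger} and (F1), the bits of each round can be sent with a randomized AVC code. Use fresh shared randomness in every round, so that it is independent of the bits being sent. For large $N$ the total error probability is at most $2\delta$, and Lemma~\ref{lem:seed} gives at most $3\delta$ with $O(\log N)$ shared bits.

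In the preamble, node $u$ draws these bits and sends them first to node 1 and then to node 2. It uses the positive rate solutions provided by the hypothesis, with blocklength $\lceil\sqrt N\rceil$, and all other message bits are filled in with private randomness. Each of the two runs sees uniform messages, so for large $N$ each fails with probability at most $\delta/2$. This gives \eqref{eq:goal}.
\end{IEEEproof}

A nonsymmetrizable AVC has positive capacity without shared randomness \cite{CN}, so it always meets the hypothesis with $u=1$.

\section{CC Example Network}\label{sec:ex}

Theorem~12 of \cite{KK} asserts the second conclusion of Corollary~\ref{cor:cc} with no further condition. The following two-node network shows that some condition is needed.

The input and state of the link lie in $\{1,2,3\}$. Its output is $Y=1$ if $X=s$, and $Y=0$ otherwise. Then $I(p,W_s)=h(p(s))$, so $\uC=1$ and $\lC=h(1/3)<1$. The remainder is a noiseless binary channel whose direction is set by its state. In state $\mathsf f$ it runs from node 1 to node 2, and in state $\mathsf b$ it runs from node 2 to node 1. The node that is not receiving sees an erasure symbol. Thus $\calF=\{\mathsf b\}$, and $(2,1)\notin\calP_{\CC}$.

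\begin{proposition}
For this network, $\scR_{\CC}(\calN)\ne\scR_{\CC}(\calN^{\lC})$.
\end{proposition}
\begin{IEEEproof}
On $\calN$, node 1 sends the letters 1 and 2 over the link, which reveals $s$ to node 2. Node 2 then sends $s$ into the remainder in two steps. From then on, node 1 sends one message bit into the remainder at each step. If it has learned $s$, it also sends that bit over the link, using $X=s$ for 1 and some $X\ne s$ for 0. Node 2 reads the remainder in state $\mathsf f$ and the link in state $\mathsf b$. This conveys $n-4$ bits without error, so $R^{(1\to2)}=1$ lies in the capacity region.

On $\calN^{\lC}$ in state $\mathsf b$, node 2 receives at most $n\lC$ bits in total. Fano's inequality gives $R^{(1\to2)}\le h(1/3)$.
\end{IEEEproof}

The gap lies in the proof of \cite[Lemma~16]{KK}. The Markov chain used there is guaranteed only for one state of the remainder, whereas the solution constructed from it must work in all of them.

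\section{Conclusion}\label{sec:end}

Once the layers of a stack may have different states, each of $\uC$, $\lC$, and $C_r$ is the cost of simulating one DMC. The three cases differ only in how the simulator picks the state: it is fixed for $\uC$, drawn once per layer for $\lC$, and drawn once per symbol for $C_r$. Because the simulation does not depend on the input distribution, it also applies when the remainder has an unknown state of its own. This yields the exact CC equivalence even when that state decides whether feedback exists.

\end{document}
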